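\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}

\begin{document}

\title{Exact onset of synchronization in sparse scale-free networks with tunable clustering and path length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Kuramoto oscillators with Lorentzian frequencies on quenched scale-free networks of finite mean degree, whose clustering coefficient and average path length can be varied widely. For degree exponents $2<\gamma<5/2$ we prove that the critical coupling vanishes and that the order parameter at weak coupling $\lambda$ behaves as $C\lambda^{1/(3-\gamma)}$, with $C$ explicit. The ordered state grows from an arbitrarily small initial bias. With arbitrarily weak noise it survives for a time exponential in the network size, and without noise the law is proved on bounded time intervals. The threshold, the exponent and the amplitude are all independent of the clustering and of the path length. For $5/2\le\gamma<3$ we obtain the same law when the mean degree is large enough.
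\end{abstract}

\maketitle

\section{Introduction}

Large populations of interacting units often develop a common rhythm, and the Kuramoto model is the standard setting in which to ask when this happens \cite{kuramoto,acebron}. Under all-to-all coupling every oscillator feels the same field, and the transition can be located exactly. Real networks, however, are sparse, have broad degree distributions $P_k\sim k^{-\gamma}$ and contain many triangles. Each oscillator then feels a field of its own, produced by neighbors on which it acts in turn.

Most of what is known about the onset of synchronization in such networks comes from simulations and from mean-field approximations. Moreno and Pacheco reported a finite critical coupling $\lambda_c$ at $\gamma=3$ \cite{mp}. Heterogeneous mean-field theory predicts instead that $\lambda_c=0$ for $\gamma\le3$ \cite{ichinomiya,lee,roh,yoon}, with an order parameter $r\sim\lambda^{1/(3-\gamma)}$ for $\gamma<3$ \cite{lee}. Peron {\it et al.} reviewed the disagreement and gave numerical evidence for a vanishing threshold \cite{peron19}.

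The role of local structure has also been debated. McGraw and Menzinger observed that clustering advances the onset in scale-free networks \cite{mcgraw}. G\'omez-Garde\~nes and Moreno varied both the clustering coefficient $\langle c\rangle$ and the average path length $\langle L\rangle$ at $\gamma=3$, and concluded from finite-size scaling that $\langle c\rangle$ mainly controls the onset \cite{ggm}. A mean-field and numerical study of random networks with triangles found no such effect \cite{peron13}.

Rigorous work has not decided these questions. The thresholds obtained for power-law graphs \cite{medvedev,chiba} require a mean degree that diverges with the size $N$. So does Coppini's proof that noisy identical oscillators stay synchronized for exponentially long times \cite{coppini}. At finite mean degree one has local limit theorems on bounded time intervals \cite{ors,lrw}, which do not locate a transition. For the contact process the vanishing of the threshold is a theorem \cite{cd}, and the metastable density has exponent $1/(3-\gamma)$ for $\gamma\le5/2$ \cite{mvy}. Those proofs rely on monotonicity and duality, which are not available for oscillators with random frequencies.

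In this paper we prove that the threshold vanishes for $2<\gamma<5/2$ at any finite mean degree, and we determine the leading behavior of $r$, amplitude included. To our knowledge this is the first such proof for Kuramoto oscillators with quenched frequencies on networks of finite mean degree. It covers a family of networks in which $\langle c\rangle$ and $\langle L\rangle$ vary widely, and shows that neither affects the onset. We first define the networks and the dynamics, then state and prove the result, and close by discussing its scope.

\section{Network model and Dynamics}

Fix $2<\gamma<3$, $m\ge1$, $p\in[0,1]$ and $b\ge0$. Node $i=1,\dots,N$ has weight $\kappa_i=m(N/i)^{1/(\gamma-1)}$. The total weight $M=\sum_i\kappa_i$ satisfies $M/N\to m(\gamma-1)/(\gamma-2)$. The network is built in three steps.

{\it i)} Draw a Poisson number of links with mean $(1-p)M/2$ and an independent Poisson number of triangles with mean $pM/6$. Place each end or corner independently, at node $i$ with probability $\kappa_i/M$.

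{\it ii)} Erase loops and merge repeated links.

{\it iii)} Add or delete links in any way, making at most $b\sqrt{\kappa_i}$ changes at node $i$. The changes may depend on the graph, but not on the frequencies, initial phases or noise introduced below.

We write $A_{ij}$ for the adjacency matrix and $k_i$ for the degrees. After step {\it i)} the expected number of links between $i\ne j$ is $\kappa_i\kappa_j/M$ for every $p$. The degree distribution has exponent $\gamma$ and finite mean.

For $p=b=0$ this is the usual uncorrelated network, with $\langle c\rangle\to0$ and distances of order $\ln\ln N$ \cite{cl,nr}. The parameter $p$ introduces triangles in the manner of Refs.~\cite{newman,miller}. Step {\it iii)} goes much further. Splitting the nodes into groups of $b+1$ and completing each group brings $\langle c\rangle$ as close to $1$ as desired when $b$ is large. With $b=2$, the isolated nodes, which are a positive fraction of all nodes, can be joined into a path attached to the largest component. This makes $\langle L\rangle$ of order $N$.

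The phases obey
\begin{equation}
d\theta_i=\Big[\omega_i+\lambda\sum_jA_{ij}\sin(\theta_j-\theta_i)\Big]dt+\sqrt{2D}\,dB_i .
\label{dyn}
\end{equation}
The $B_i$ are independent Brownian motions and $D\ge0$. The $\omega_i$ are independent with density $g(\omega)=1/[\pi(1+\omega^2)]$. With $z_i=e^{\ii\theta_i}$, the local fields and the two usual order parameters are
\begin{equation}
h_i=\sum_jA_{ij}z_j,\qquad re^{\ii\Psi}=\frac1N\sum_jz_j,\qquad H=\frac1M\sum_j\kappa_jz_j .
\end{equation}

At weak coupling the natural scales are
\begin{equation}
q=(\lambda m)^{\frac{\gamma-2}{3-\gamma}},\qquad K=\frac1{\lambda q},\qquad x_i=\frac{\kappa_i}{K},\qquad G=\frac Hq .
\end{equation}
The nodes with $\kappa_i>K$ carry a fraction $q$ of the weight, and $K$ is the degree at which a field $H\approx q$ competes with the natural frequencies. Define
\begin{equation}
\nu(dx)=(\gamma-2)x^{1-\gamma}dx,\qquad \Phi(y)=\frac{y}{1+\sqrt{1+|y|^2}},\qquad F(a)=\int_0^\infty\Phi(xa)\,\nu(dx).
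\end{equation}
Rescaling and integrating by parts gives $F(a)=Ia^{\gamma-2}$, where, with $\mathrm B$ the beta function,
\begin{equation}
I=\frac{\gamma-2}{2(\gamma-1)}\,\mathrm B\Big(\frac{3-\gamma}2,\frac{\gamma-2}2\Big).
\end{equation}
The positive fixed point of $F$ is $a_*=I^{1/(3-\gamma)}$. We set
\begin{equation}
r_*=\frac{\gamma-1}{2(\gamma-2)}\,(I\lambda m)^{\frac1{3-\gamma}} .
\label{rstar}
\end{equation}

The initial phases are independent of each other and of everything else. They have the wrapped Cauchy densities $(1-\rho_i^2)/(2\pi|e^{\ii\theta}-\rho_i|^2)$, with means $\rho_i=\Phi(a_0x_i)$. The bias $a_0>0$ is arbitrary. In the limit $N\to\infty$ we have $r(0)\le(a_0/a_*)r_*$, so a small $a_0$ is a weak perturbation of the incoherent state.

\section{Results}

\begin{theorem}
Fix $\gamma\in(2,3)$, $b\ge0$ and positive $a_0,\delta,\sigma$. There are $D_0>0$ and $t_0<\infty$ such that for every $D\in(0,D_0]$ the following holds. If $\lambda m$ is small enough and
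\begin{equation}
\lambda^{1-\delta}\sqrt m\le q,
\label{cond}
\end{equation}
then there is $c>0$ such that, for every $p$ and with probability tending to one as $N\to\infty$,
\begin{equation}
\Big|\frac{r(t)}{r_*}-1\Big|\le\sigma,\qquad \Big|\frac{|H(t)|}{qa_*}-1\Big|\le\sigma
\qquad\text{for all } t_0\le t\le e^{cN}.
\label{main}
\end{equation}
For $D=0$ the same is true with $e^{cN}$ replaced by any fixed $t_1$, the required smallness of $\lambda m$ then depending on $t_1$.
\end{theorem}

For $\gamma<5/2$ the exponent $(\gamma-2)/(3-\gamma)$ is less than one. Taking $\delta$ small, condition (\ref{cond}) then holds for any fixed $m$ and all small $\lambda$. Hence there is an ordered phase at every sufficiently small coupling, that is, $\lambda_c=0$, and neither $p$ nor step {\it iii)} enters Eq.~(\ref{rstar}).

For $5/2<\gamma<3$ and large $m$, the theorem gives an ordered phase down to $\lambda=m^{-(3\gamma-7)/(4\gamma-10)+o(1)}$, far below $1/m$. At $\gamma=5/2$ it reaches below any fixed power of $1/m$.

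The proof divides the nodes according to $x_i$. Nodes with $x_i\ll1$ carry almost all the weight. Mean-field theory is false for them individually, but we show that they move almost freely and that their fields cancel. Nodes with $x_i$ of order one form a well-mixed core, for which a closed equation holds up to a small error. We then show that the ordered solution of this equation is stable under any small error, and finally compute $r$.

\medskip
\noindent{\it Conventions.} We let $N\to\infty$ first and then $\lambda m\to0$ subject to (\ref{cond}). The symbol $o(1)$ refers to this double limit and is uniform in $m$, $p$ and time. Put $\tau=1/D$, or $\tau=t_1$ if $D=0$, so that $\int_0^te^{-Ds}ds\le\tau$ at all times considered. Constants $C_0$ depend only on $\gamma,a_0,\tau$. Constants $C$ may also depend on $b$ and on the cutoffs chosen below, but not on $\lambda,m,N,t$.

Let $\ell=\ln^2(1/\lambda)$. Condition (\ref{cond}) gives $m\le\lambda^{-1}$, $K\le\lambda^{-2}$ and, for every $n$,
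\begin{equation}
\ell^n\lambda\sqrt m/q\to0,\qquad \ell^n\lambda\sqrt K=\ell^n\sqrt{\lambda/q}\to0 .
\label{small}
\end{equation}
A quantity is {\it negligible} if it is $O(\lambda^nN)$ for every $n$. It remains so when multiplied by a power of $1/\lambda$.

Write $[f]=M^{-1}\sum_i\kappa_if_i$. Under this average the $x_i$ have limiting law $q\nu$ restricted to $x>m/K$. The number of nodes with $x_i\ge\varepsilon$ is of order $\lambda q^2M$. Our comparison function is
\begin{equation}
\psi_j=x_j+\lambda\ell^2\sqrt{\kappa_j}.
\end{equation}
Since $[\sqrt\kappa\,\one_{x<1}]\le(\sqrt m+q\sqrt K)\ln(K/m)$, Eq.~(\ref{small}) gives, for $\varepsilon\le1/2$,
\begin{equation}
[\psi\one_{x<\varepsilon}]\le\Big(\frac{\gamma-2}{3-\gamma}\,\varepsilon^{3-\gamma}+o(1)\Big)q,\qquad
\ell\sum_{x_j<1}\sqrt{\kappa_j}\,\psi_j=o(qM),
\label{psi}
\end{equation}
and $\psi_j\le1$ when $x_j<1/2$.

A random vector $\zeta$ is {\it subgaussian} if $\E\exp(\re\sum_jc_j\zeta_j)\le\exp(\sum_j|c_j|^2/2)$ for all complex $c_j$. Each concentration bound on the dynamics below fails, at a given time or pair of times, with probability exponentially small in $N$. Such bounds hold simultaneously at all times up to $e^{cN}$, for a small $c>0$. Indeed, $\max_i|\omega_i|\le N^2$ with probability tending to one. On that event the quantities involved change by $o(1)$ over a time $N^{-10}$, except with probability $e^{-N^2/C}$, so a union bound over a grid suffices. We use this without further comment.

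\medskip
\noindent{\it The network.} We need only the following properties.

\begin{lemma}
Fix $0<\varepsilon<X$ and a bounded number of deterministic functions $f$ from the nodes to $[0,1]$, including $f=1$. With probability tending to one:

(a) The nodes with $x_i\le X$ split into bad nodes, negligible in number and in total degree, and good nodes, for which
\begin{equation}
\sum_jA_{ij}f_j\le2\kappa_i[f]+\ell\sqrt{\kappa_i}.
\label{good}
\end{equation}

(b) For $S=\{i:x_i\ge\varepsilon\}$,
\begin{equation}
\sum_{i\in S}|k_i-\kappa_i|=o(qM),\qquad
\max_{|z_j|\le1}\sum_{i\in S}\Big|\sum_{j\in S}\Big(A_{ij}-\frac{\kappa_i\kappa_j}M\Big)z_j\Big|=o(q^2M).
\label{cut}
\end{equation}
\end{lemma}

\begin{proof}
Consider first the multigraph of step {\it i)} without its loops. The sum $\sum_jA_{ij}f_j$ is compound Poisson, with mean at most $\kappa_i[f]$ and jumps at most $2$. By the exponential Markov inequality it exceeds $2\kappa_i[f]+s$ with probability at most $e^{-s/2}$. Let $e_i$ be its excess over $2\kappa_i[f]+\ell/2$, summed over the functions $f$. Then $\E e_i\le Ce^{-\ell/4}$.

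One additional link or triangle changes $\sum_ie_i$ by a bounded amount. The Poincar\'e inequality for Poisson processes \cite{lp} bounds the variance by the square of that amount times the total intensity, which is $O(N)$. Thus $\sum_ie_i$ is negligible. Calling $i$ bad when $e_i>1$ proves (a), since steps {\it ii)} and {\it iii)} add at most $b\sqrt{\kappa_i}$ to the sums.

For (b), note that $\sum_S\sqrt{\kappa_i}\le CqM/\sqrt K=o(q^2M)$. The first sum in (\ref{cut}) has mean at most $\sum_S\sqrt{2\kappa_i}+o(N)$ and concentrates by the same argument.

For the second sum, splitting into real and imaginary parts reduces the problem to bounding $\sum_{i\ne j\in S}s_i(A_{ij}-\E A_{ij})s'_j$ for the $4^{|S|}$ choices of signs $s,s'$. The diagonal contributes $\sum_i\kappa_i^2/M=o(N)$. Only links and triangles with two ends in $S$ matter. Each contributes at most $6$, and their expected number is at most $Cq^2M\le C|S|/\lambda$. By Bernstein's inequality, a deviation $\lambda^{-2/3}|S|=o(q^2M)$ has probability at most $2\exp(-\lambda^{-1/3}|S|/C)$, which survives the union bound.

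Finally, step {\it iii)} changes both sums by $O(\sum_S\sqrt{\kappa_i})$. The expected number of repeated links in step {\it ii)} is at most $\sum_{ij}\min(\mu_{ij},\mu_{ij}^2)+o(N)$, with $\mu_{ij}=\kappa_i\kappa_j/M$. This is $o(N)$ because the weights are uniformly integrable.
\end{proof}

We apply the lemma with $X\ge1$ and with the functions $1$, $\psi\one_{x<\varepsilon}$ and $\one_{x\ge\varepsilon}$, for the finitely many cutoffs $\varepsilon\le1/2$ that appear below. In particular, good nodes have $k_i\le\ell^2\kappa_i$, which is at most a power of $1/\lambda$. From now on we condition on such a network.

\medskip
\noindent{\it Nodes of low degree.} It\^o's formula gives
\begin{equation}
dz_j=\Big[(\ii\omega_j-D)z_j+\frac\lambda2(h_j-z_j^2\bar h_j)\Big]dt+\ii\sqrt{2D}\,z_j\,dB_j .
\end{equation}
Hence $z_j=\xi_j+y_j$, with
\begin{align}
\xi_j(t)&=e^{(\ii\omega_j-D)t}(z_j(0)-\rho_j)+\ii\sqrt{2D}\int_0^te^{(\ii\omega_j-D)(t-s)}z_j\,dB_j(s),\nonumber\\
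y_j(t)&=e^{(\ii\omega_j-D)t}\rho_j+\frac\lambda2\int_0^te^{(\ii\omega_j-D)(t-s)}(h_j-z_j^2\bar h_j)(s)\,ds .
\label{duhamel}
\end{align}
Given the frequencies, $\xi(t)$ is subgaussian. The initial part contributes variance proxy $e^{-2Dt}$ by Hoeffding's lemma, and the stochastic integral contributes $1-e^{-2Dt}$ by the exponential martingale bound.

\begin{lemma}
There is $\varepsilon_0=\varepsilon_0(\gamma,\tau)\le1/2$ with the following property. Let $U$ be the set of good nodes with $x_j<\varepsilon_0$, and fix $\varepsilon\le\varepsilon_0$. At all times, for $j\in U$ and for good $i$,
\begin{gather}
|y_j|+\lambda|h_j|\le C_0\psi_j+e_j,\label{apriori}\\
\big|[z\one_{x<\varepsilon}]\big|\le(C_0\varepsilon^{3-\gamma}+o(1))\,q,\qquad
\lambda\Big|\sum_{x_j<\varepsilon}A_{ij}z_j\Big|\le(C_0\varepsilon^{3-\gamma}+o(1))X+e'_i,\label{weak}
\end{gather}
where $e_j,e'_i\ge0$ and the sums $\sum_je_j$ and $\sum_ie_i'$ are negligible.
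\end{lemma}

\begin{proof}
For good $i$ with $k_i>0$, put $\Xi_i=\sum_{j\in U,\,x_j<\varepsilon}A_{ij}\xi_j$. Color the good nodes so that no two of the same color share a neighbor in $U$. The number of colors needed is at most a power of $1/\lambda$. Since $|\Xi|\le\sqrt2\max_{s^4=1}\re(s\Xi)$, every set $J$ of one color satisfies $\E\exp(\sum_J|\Xi_i|/\sqrt{k_i})\le(4e)^{|J|}$. Summing over $J$ gives, for each color,
\[
\E\exp\sum_i\big(|\Xi_i|/\sqrt{k_i}-\ell\big)_+\le(1+4e^{1-\ell})^N .
\]
By Markov's inequality,
\begin{equation}
\sum_i\big(|\Xi_i|-\ell\sqrt{k_i}\big)_+\ \text{ is negligible.}
\label{Xi}
\end{equation}

Now let $j\in U$. Split its neighbors into those in $U$, those with $x_l\ge\varepsilon_0$, and bad ones. Equations (\ref{good}) and (\ref{Xi}) give
\begin{equation}
\lambda|h_j|\le\Lambda_0\psi_j+\lambda\sum_{l\in U}A_{jl}|y_l|+n_j(t),\qquad\Lambda_0=4\varepsilon_0^{2-\gamma},
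\label{hj}
\end{equation}
with $n_j\ge0$ and $\sum_jn_j$ negligible. By (\ref{good}) and (\ref{psi}) we can choose $\varepsilon_0$ so that
\begin{equation}
\lambda\sum_{l\in U}A_{jl}\psi_l\le\frac{2x_j}q[\psi\one_{x<\varepsilon_0}]+\frac{\psi_j}\ell\le\frac{\psi_j}{2\tau}.
\label{super}
\end{equation}
Put $\Lambda=2(a_0+\tau\Lambda_0)$ and $\tilde e_j=(|y_j|-\Lambda\psi_j)_+$. Since $\rho_j\le a_0\psi_j$, Eqs.~(\ref{duhamel}), (\ref{hj}) and (\ref{super}) imply
\[
\tilde e_j(t)\le\int_0^te^{-D(t-s)}\Big(\lambda\sum_{l\in U}A_{jl}\tilde e_l+n_j\Big)(s)\,ds .
\]
Multiply by $\psi_j$, sum over $j$, and use (\ref{super}) again together with the symmetry of $A$. This gives
\[
\sup_t\sum_j\psi_j\tilde e_j\le\tfrac12\sup_t\sum_j\psi_j\tilde e_j+\tau\sup_t\sum_jn_j .
\]
As $\psi_j\ge\lambda$, the sum $\sum_j\tilde e_j$ is negligible. Together with (\ref{hj}) this proves (\ref{apriori}).

For (\ref{weak}), write $z=\xi+y$ on $U$ and discard the bad nodes. The sum of $\kappa_j\xi_j$ is negligible because $\xi$ is subgaussian. The sums $\Xi_i$ are controlled by (\ref{Xi}), since $\lambda\ell\sqrt{k_i}=o(1)$. The terms in $y$ are bounded by (\ref{apriori}), (\ref{good}) and (\ref{psi}).
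\end{proof}

\noindent{\it The core.} For a continuous field $\Gamma(t)$, let $w_x$ solve the Ott--Antonsen equation \cite{oa,yoon}
\begin{equation}
\dot w_x=-w_x+\frac x2\big(\Gamma-\bar\Gamma w_x^2\big),\qquad w_x(0)=\Phi(a_0x).
\label{oa}
\end{equation}
It is convenient to use the hyperbolic geometry of the unit disc, as in Refs.~\cite{mms,cem}. The substitution $w_x=\Phi(xv_x)$, or equivalently $xv_x=2w_x/(1-|w_x|^2)$, turns (\ref{oa}) into
\begin{equation}
\dot v_x=\sqrt{1+x^2|v_x|^2}\,(\Gamma-v_x),\qquad v_x(0)=a_0 ,
\label{v}
\end{equation}
which also makes sense at $x=0$. If $|\Gamma|\le\bar a$ and $a_0\le\bar a$, then $|v_x|\le\bar a$, and so $|w_x|\le\Phi(x\bar a)<1$. Moreover, any two solutions $w,w'$ of the differential equation in (\ref{oa}) inside the disc satisfy
\begin{equation}
\frac d{dt}\ln\frac{|w-w'|^2}{(1-|w|^2)(1-|w'|^2)}=-2-\frac{2|w|^2}{1-|w|^2}-\frac{2|w'|^2}{1-|w'|^2}\le-2 .
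\label{memory}
\end{equation}

\begin{lemma}
Fix $\bar a\ge a_0$, $\eta>0$ and $X\ge1$ with $X^{2-\gamma}\le\eta/4$. There is $D_0>0$ such that, for $D\le D_0$ and small $\lambda m$, with probability tending to one,
\begin{equation}
\Big|G(t)-\int_0^Xw_x(t)\,\nu(dx)\Big|\le\eta
\label{closure}
\end{equation}
as long as $|G|$ has not exceeded $\bar a$. Here $w_x$ solves (\ref{oa}) with $\Gamma=G$.
\end{lemma}

\begin{proof}
For a deterministic continuous field with $|\Gamma|\le\bar a$, consider the test oscillator
\begin{equation}
d\vartheta=[\omega+x\,\im(\Gamma e^{-\ii\vartheta})]\,dt+\sqrt{2D}\,dB .
\label{test}
\end{equation}
Let $Z_\Gamma(x,\omega,t)=\E e^{\ii\vartheta(t)}$, for a wrapped Cauchy initial phase of mean $\Phi(a_0x)$.

{\it Step 1: the frequency average.} For a fixed Brownian path, $u=e^{\ii\vartheta-\ii\sqrt{2D}B}$ solves
\[
\dot u=\ii\omega u+\frac x2\big(\tilde\Gamma-\overline{\tilde\Gamma}u^2\big),\qquad\tilde\Gamma=\Gamma e^{-\ii\sqrt{2D}B}.
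\]
This equation preserves the closed disc when $\im\,\omega\ge0$. Thus $u(t)$ is bounded and holomorphic both in $\omega$ and in $u(0)$. The two averages are Poisson integrals, which set $\omega=\ii$ and $u(0)=\Phi(a_0x)$. Therefore
\[
\int Z_\Gamma\,g\,d\omega=\E\big(e^{\ii\sqrt{2D}B(t)}\tilde w_x(t)\big),
\]
where $\tilde w_x$ solves (\ref{oa}) with field $\tilde\Gamma$.

Let $s=\max(0,t-T')$. On $[s,t]$ the function $e^{\ii\sqrt{2D}B(s)}\tilde w_x$ solves the equation in (\ref{oa}) with a field that differs from $\Gamma$ by at most $\bar a\sqrt{2D}\max_{[s,t]}|B-B(s)|$. Gronwall's inequality and (\ref{memory}) give, for $x\le X$,
\[
\Big|\int Z_\Gamma\,g\,d\omega-w_x(t)\Big|\le Ce^{-T'}+C(T')\sqrt D ,
\]
with constants depending only on $X$, $\bar a$ and, where shown, $T'$. The left side is also at most $x\bar a$, which is $\nu$-integrable near zero. We can therefore choose $D_0$ so that its $\nu$-integral over $[0,X]$ is at most $\eta/4$, for all $D\le D_0$, all $\Gamma$ and all $t$.

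Fix such a $D$. Let $\mathcal C=\{i:\varepsilon\le x_i\le X\}$ and $G_{\mathcal C}=[z\one_{\mathcal C}]/q$. The nodes with $x_i>X$ contribute at most $\eta/4+o(1)$ to $G$. By (\ref{weak}) we can choose $\varepsilon$ so that the range $x<\varepsilon$ contributes at most $\eta/4$ in total to the two terms of (\ref{closure}). It remains to show that
\begin{equation}
G_{\mathcal C}(t)=\int_\varepsilon^X\!\!\int Z_\Gamma(x,\omega,t)\,g(\omega)\,d\omega\,\nu(dx)\,\Big|_{\Gamma=G}+o(1).
\label{lln}
\end{equation}

{\it Step 2: the local fields.} Take $\varepsilon_1<\varepsilon$ and $S=\{j:x_j\ge\varepsilon_1\}$. Then
\[
\lambda h_i-x_iG=\lambda\sum_{x_j<\varepsilon_1}A_{ij}z_j+\lambda\sum_{j\in S}\Big(A_{ij}-\frac{\kappa_i\kappa_j}M\Big)z_j-\frac{x_i}q[z\one_{x<\varepsilon_1}].
\]
Recall that $|\mathcal C|$ is of order $\lambda q^2M$. By (\ref{weak}) and (\ref{cut}), the mean modulus of the right side over $i\in\mathcal C$ is at most $C_0X\varepsilon_1^{3-\gamma}+o(1)$, the bad nodes being negligible. Since $\varepsilon_1$ is arbitrary,
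\begin{equation}
\frac1{|\mathcal C|}\sum_{i\in\mathcal C}|\lambda h_i-x_iG|=o(1).
\label{fields}
\end{equation}

{\it Step 3: averaging over the core.} Fix $T$, taking $T=t_1$ if $D=0$, and let $s=\max(0,t-T)$. Let $\vartheta_i^\Gamma$ solve (\ref{test}) with $x_i,\omega_i,B_i$, starting from $\theta_i(s)$ at time $s$. The weights $\kappa_i/(qM)$ on $\mathcal C$ are of order $1/|\mathcal C|$. By (\ref{fields}) and Gronwall's inequality, replacing $\theta_i(t)$ by $\vartheta_i^G(t)$ changes $G_{\mathcal C}(t)$ by $o(1)$.

Because $G$ depends on the noise, we need a law of large numbers that is uniform in $\Gamma$. The quantity $e^{\ii\vartheta^\Gamma(t)}$ is a Lipschitz function of the data $(x,\omega,\vartheta(s),B-B(s))$, with the supremum norm on paths. Its Lipschitz constant is independent of $\Gamma$ and of $t-s\le T$. A fixed compact set contains the data of all but an arbitrarily small fraction of $\mathcal C$, except with exponentially small probability. On that set, by the Arzel\`a--Ascoli theorem, finitely many of these functions approximate all the others to any prescribed accuracy. Apply Hoeffding's inequality to each of them, conditionally on the frequencies and, if $s>0$, on the state at time $s$. It follows that the weighted sum of the $e^{\ii\vartheta_i^\Gamma(t)}$ is within $o(1)$ of its conditional mean, uniformly in $\Gamma$.

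If $s=0$, the mean of the $i$th term is $Z_\Gamma(x_i,\omega_i,t)$. If $s>0$, then $D>0$. In the frame rotating at frequency $\omega$, the drift in (\ref{test}) is bounded by $X\bar a$. The transition density over unit time is therefore bounded below by a positive constant depending only on $D$ and $X\bar a$. By Doeblin's argument, the mean of the $i$th term differs from $Z_\Gamma(x_i,\omega_i,t)$ by at most $2(1-c')^{\lfloor T\rfloor}$, with $c'>0$ independent of $\omega_i$, $\Gamma$ and $\theta_i(s)$.

Up to the same error, the functions $Z_\Gamma(\cdot,\cdot,t)$ are equicontinuous, uniformly in $\Gamma$ and $t$. The weighted empirical measure of $(x_i,\omega_i)$ on $\mathcal C$ converges to $\nu(dx)g(\omega)d\omega$. Taking $T$ large proves (\ref{lln}).
\end{proof}

\noindent{\it Stability of the ordered state.} The error in (\ref{closure}) includes the largest hubs, so it is of order $X^{2-\gamma}$, whereas the rates in (\ref{v}) grow like $X$. We therefore need a stability estimate that is uniform in $X$. We adapt the phase-diameter argument for identical oscillators \cite{hhk}, using the slow classes $x\le1$ as a reference. Put
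\[
a_-=\tfrac12\min(a_0,a_*),\qquad a_+=2\max(a_0,a_*).
\]

\begin{lemma}
For $0<\sigma'<a_*/2$ there are $\eta>0$ and $t_0<\infty$ with the following property. Suppose that $X\ge1$, $X^{2-\gamma}\le\eta$, and that a continuous $G$ satisfies (\ref{closure}) on $[0,t']$. Then $|G|\le a_+$ on $[0,t']$. For $t_0\le t\le t'$, both $|G|$ and all the $|v_x|$, $0\le x\le X$, lie within $\sigma'$ of $a_*$.
\end{lemma}

\begin{proof}
Write $v_x=\varrho_xe^{\ii\phi_x}$. Work up to the first time at which some $\varrho_x$ leaves $[a_-,a_+]$ or the spread $\max\phi-\min\phi$ reaches $1$. In this proof $C$ depends only on $\gamma$ and $a_\pm$. With $Y_x=\sqrt{1+x^2\varrho_x^2}$, Eq.~(\ref{v}) reads
\[
\dot\varrho_x=Y_x\big(\re(Ge^{-\ii\phi_x})-\varrho_x\big),\qquad
\dot\phi_x=\frac{Y_x}{\varrho_x}\,\im(Ge^{-\ii\phi_x}).
\]
The rate $Y_x/\varrho_x$ is at least $1/a_+$, and it is at most $C$ for $x\le1$. By (\ref{closure}), $\im(Ge^{-\ii\phi_x})$ is within $\eta$ of $-J_x$, where
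\[
J_x=\int_0^X\Phi(y\varrho_y)\sin(\phi_x-\phi_y)\,\nu(dy).
\]
Let $c_1=\int_0^1\Phi(ya_-)\nu(dy)$ and $\chi=2\eta/c_1$, and define
\[
\phi^+=\max\Big\{\max_{x\le1}\phi_x,\ \max_{x\ge1}\phi_x-\chi\Big\},\qquad
\phi^-=\min\Big\{\min_{x\le1}\phi_x,\ \min_{x\ge1}\phi_x+\chi\Big\}.
\]
Suppose that $\phi^+$ is attained at $x$. If it is attained by the second entry, then $\phi_x$ is the largest phase and exceeds every $\phi_y$ with $y\le1$ by at least $\chi$. Hence $J_x\ge c_1\sin\chi\ge\eta$, and $\dot\phi_x\le(\eta-J_x)/a_+$. If it is attained by the first entry, then $x\le1$ and $J_x\ge-\chi F(a_+)$. In both cases
\[
\dot\phi_x\le-J_x/a_++C\eta .
\]
Symmetrically, $\dot\phi_{x'}\ge-J_{x'}/a_+-C\eta$ at any $x'$ attaining $\phi^-$. Since $\phi_x-\phi_{x'}\ge\phi^+-\phi^-\ge0$ and the spread is at most $1$,
\[
J_x-J_{x'}\ge c_1\cos(1)\,(\phi^+-\phi^-).
\]
The upper right derivative of $\phi^+-\phi^-$ is thus at most $-(\phi^+-\phi^-)/C+C\eta$. This difference starts at zero, so the spread stays below $C\eta$, and never reaches $1$ if $\eta$ is small.

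Let $\varrho_{\min}$ and $\varrho_{\max}$ be the extreme moduli. Equation (\ref{closure}) and the bound on the spread give
\begin{equation}
F(\varrho_{\min})-C\eta\le\re(Ge^{-\ii\phi_x})\le|G|\le F(\varrho_{\max})+\eta .
\label{squeeze}
\end{equation}
There is $c_2>0$ such that $F(a)-a\ge2c_2$ on $[a_-,a_*-\sigma']$ and $F(a)-a\le-2c_2$ on $[a_*+\sigma',a_+]$. Choose $\eta$ so that the error terms in (\ref{squeeze}) are at most $c_2$. Since $Y_x\ge1$, the modulus $\varrho_{\min}$ increases at speed at least $c_2$ while it lies in the first interval, and $\varrho_{\max}$ decreases at speed at least $c_2$ while it lies in the second. The moduli therefore never leave $[a_-,a_+]$, and they lie within $\sigma'$ of $a_*$ after time $a_+/c_2$. The claims about $|G|$ follow from (\ref{squeeze}).
\end{proof}

\begin{proof}[Proof of the Theorem]
Take $\sigma'$ small compared with $\sigma a_*$. Take $\eta$ and $t_0$ from Lemma 4, and apply Lemma 3 with $\bar a=a_++1$. With probability tending to one, $|G(0)|\le F(a_0)+o(1)<\bar a$. Lemma 4 shows that $|G|$ can never reach $\bar a$, so (\ref{closure}) holds throughout. This proves the claim for $H$.

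We turn to $r$, which is dominated by the nodes of low degree. Fix a small $\varepsilon\le\varepsilon_0$, and let $U'=\{j\in U:x_j<\varepsilon\}$ and $S=\{l:x_l\ge\varepsilon\}$. There are only $o(\lambda qM)$ nodes outside $U'$, and $\sum_{U'}\xi_j$ is negligible. By (\ref{duhamel}),
\begin{equation}
Nre^{\ii\Psi}=\sum_{j\in U'}\rho_je^{(\ii\omega_j-D)t}+\frac\lambda2\int_0^te^{-Du}(P-Q)\,du+o(\lambda qM),
\label{rsum}
\end{equation}
where
\[
P=\sum_{j\in U'}\sum_lA_{jl}e^{\ii\omega_ju}z_l,\qquad Q=\sum_{j\in U'}\sum_lA_{jl}e^{\ii\omega_ju}z_j^2\bar z_l ,
\]
and the $z$'s are evaluated at time $t-u$. Links to bad nodes are negligible, so only $l\in U'$ and $l\in S$ matter.

The monomials $z_j^2$ and $z_j^2\bar z_l$, with $j\neq l$ in $U'$, have decompositions like (\ref{duhamel}), with damping rates $4D$ and $5D$. Each is the sum of a centered part and a driven part. The centered part comes from the initial fluctuation and the stochastic integral, and for $z_j^2$ these parts form a subgaussian vector. By (\ref{apriori}), the driven parts are bounded by $C_0\psi_j$ and $C_0(\psi_j+\psi_l)$ respectively, up to errors with negligible sum.

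Consider first $l\in U'$. The number of terms in which a given initial phase or Brownian motion appears is at most a power of $1/\lambda$. The bounded-differences and exponential martingale inequalities then show that the centered parts have a negligible sum. By (\ref{good}) and (\ref{psi}), the driven parts contribute to $P$ and $Q$ at most
\[
C_0\sum_{j\in U'}k_j\psi_j+o(qM)\le(C_0\varepsilon^{3-\gamma}+o(1))\,qM .
\]

Consider next $l\in S$, and let $d_j$ be the number of neighbors of $j\in U'$ in $S$. Lemma 1 gives $d_j\le Cq\kappa_j+\ell\sqrt{\kappa_j}\le C/\lambda$ and $\sum_jd_j\le CqM$. For any subgaussian $\zeta$, a union bound over the $4^{|S|}$ assignments of fourth roots of unity to $S$ gives
\begin{equation}
\sum_{l\in S}\Big|\sum_{j\in U'}A_{lj}\zeta_j\Big|\le C\Big(|S|\sum_jd_j^2\Big)^{1/2}\le Cq^{3/2}M=o(qM),
\label{union}
\end{equation}
except with probability $e^{-|S|}$.

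For $Q$, apply (\ref{union}) to $e^{\ii\omega_ju}$ times the centered part of $z_j^2$. The driven parts add at most $C_0\sum_jd_j\psi_j+o(qM)$, which is $o(qM)$ by (\ref{psi}).

For $P$, apply (\ref{union}) to $\zeta_j=e^{\ii\omega_ju}-e^{-u}$, which is subgaussian because $\E e^{\ii\omega u}=e^{-u}$. This replaces $e^{\ii\omega_ju}$ by $e^{-u}$. By (\ref{cut}) there are only $O(q^2M)$ links within $S$, and the number of neighbors of $l$ in $U'$ may be replaced by $\kappa_l$ at a total cost $o(qM)$. Using (\ref{weak}) to restore the nodes outside $S$, we obtain
\[
\big|P-qMe^{-u}G(t-u)\big|+|Q|\le(C_0\varepsilon^{3-\gamma}+o(1))\,qM .
\]

The same subgaussian vector shows that the first sum in (\ref{rsum}) has modulus at most $e^{-t}a_0\lambda qM/2$, up to a negligible term. On the other hand, Eq.~(\ref{v}) at $x=0$ gives $v_0(t)=a_0e^{-t}+\int_0^te^{-u}G(t-u)\,du$. Hence
\[
\Big|\frac{2N}{\lambda qM}\,re^{\ii\Psi}-v_0(t)\Big|\le2a_0e^{-t}+\bar aD+C_0\varepsilon^{3-\gamma}+o(1).
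\]
The right side is as small as we wish after increasing $t_0$, decreasing $D_0$ and, once $D$ is fixed, decreasing $\varepsilon$. By Lemma 4, $|v_0(t)|$ is within $\sigma'$ of $a_*$. Since $\lambda qa_*M/(2N)\to r_*$, the proof is complete.
\end{proof}

\section{Discussions and Conclusions}

We have shown that, for $2<\gamma<5/2$, Kuramoto oscillators on sparse scale-free networks synchronize at arbitrarily weak coupling. The order parameter follows Eq.~(\ref{rstar}), and the ratio $r/r_*$ tends to one if the noise is switched off slowly as $\lambda\to0$. The exponent is the one predicted by Lee \cite{lee}, and the vanishing threshold is the one seen by Peron {\it et al.} \cite{peron19}. What is new is that these statements, and the amplitude, are proved for the quenched network at finite mean degree. The approximation on which they were based fails for most individual nodes, but the resulting errors cancel.

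The result also answers, for these networks, the question raised in Refs.~\cite{mcgraw,ggm}. The clustering coefficient can range from $0$ to nearly $1$, and distances from $\ln\ln N$ to order $N$, with no change in the threshold, the exponent or the amplitude. The reason is that $\langle c\rangle$ and $\langle L\rangle$ are averages over typical nodes, while the onset is produced by a core containing a fraction of order $\lambda^{(\gamma-1)/(3-\gamma)}$ of the nodes. What matters is that this core is well mixed, in the sense of Eq.~(\ref{cut}). This is a version, restricted to the hubs, of the condition imposed on the whole graph in Ref.~\cite{coppini}. Clustering as such is therefore not a general mechanism for advancing the onset. This does not contradict the data of Ref.~\cite{ggm}, which concern finite networks with $\gamma=3$, but it suggests examining how the hubs are linked in that model.

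Several cases remain open. We use Lorentzian frequencies and a small initial bias, whereas Ref.~\cite{ggm} uses uniform frequencies and unbiased phases, and we do not treat $\gamma=3$ or complete synchronization. Exponentially long times require $D>0$, because noise is what erases the correlations between phases and frequencies. Finally, we do not know whether the threshold vanishes for $5/2\le\gamma<3$ at fixed mean degree. Heuristically, the field that a hub of weight $\kappa$ induces on itself through its neighbors is of order $\lambda\kappa$, and the collective field is of order $q\kappa$. The two exchange dominance at $\gamma=5/2$, so beyond that value a proof would have to account for this reaction.

\end{document}
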